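\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\dee}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\step}[1]{\par\vspace{3pt}\noindent\underline{Step #1.}}
\allowdisplaybreaks

\begin{document}

\title{The exact solvability threshold for the fast diffusion equation\\ with critical power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the initial traces of nonnegative solutions to $\partial_tu=\Delta u^m+u^{m+2/N}$ for every $m>(N-2)_+/N$.
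We prove a necessary condition and a sufficient condition for solvability which have the same explicit constant.
For every Radon measure $\mu$, they determine the exact value of $\lambda$ at which the Cauchy problem with initial data $\lambda\mu$ ceases to be solvable.
We also find the best constant in the logarithmic estimate of Ishige and Miyake and the exact coefficient of the optimal singularity, at which a solution still exists.
For $m<1$, we determine the second term of the logarithmic estimate.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%
This paper is concerned with nonnegative solutions to the equation
\begin{equation}
\tag{E}\label{eq:E}
\partial_t u=\Delta u^m+u^p\quad\mbox{in}\quad\R^N\times(0,T)
\end{equation}
at the critical exponent, that is, under the standing assumption
\begin{equation}
\label{eq:range}
N\ge1,\qquad m>\frac{(N-2)_+}{N},\qquad p=p_m:=m+\frac2N .
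\end{equation}
We ask which nonnegative Radon measures $\mu$ make the Cauchy problem
\begin{equation}
\tag{P}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u^m+u^p & \quad\mbox{in}\quad\R^N\times(0,T),\vspace{3pt}\\
u(\cdot,0)=\mu & \quad\mbox{in}\quad\R^N
\end{array}
\right.
\end{equation}
solvable, and we look for an answer that loses no multiplicative constant.
The range in \eqref{eq:range} consists of all $m>0$ with $p_m>1$.
Our main interest is fast diffusion, $m<1$, but most of the results also hold for $m\ge1$.

We write ${\mathcal M}$ for the nonnegative Radon measures on $\R^N$, $B(z,r)$ for an open ball, and $\omega_N$ for the volume of $B(0,1)$.
A function $f\ge0$ is also regarded as the measure $\dee f=f\,\dee x$, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$.
Set
$$
\kappa:=N(m-1)+2=N(p-1),\quad \theta:=\frac1\kappa,\quad \gamma:=\frac2N,\quad q:=1+\gamma,\quad q':=1+\frac N2 .
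$$

Initial traces for parabolic equations with a superlinear source were studied in \cite{BP,HI} for linear diffusion and in \cite{ADi,IM,IMS} for nonlinear diffusion.
Under \eqref{eq:range}, the following results are due to Ishige and Miyake~\cite{IM} for $m<1$ and to Ishige, Miyake, and Sato~\cite{IMS} for $m\ge1$.
\begin{itemize}
\item[(A)]
Each solution to equation~\eqref{eq:E} has an initial trace $\mu\in{\mathcal M}$, and so it solves problem~\eqref{eq:P}.
If problem~\eqref{eq:P} has a solution in $\R^N\times(0,T)$ with $T<\infty$, then
\begin{equation}
\label{eq:IM}
\sup_{z\in\R^N}\mu(B(z,\sigma))\le C(N,m)\left[\log\left(e+\frac{T^\theta}{\sigma}\right)\right]^{-\frac N2},\quad 0<\sigma<T^\theta .
\end{equation}
\item[(B)]
Problem~\eqref{eq:P} is solvable if $\mu$ is a function which is small in a Morrey space of $L(\log L)^\alpha$ type, where $\alpha>0$.
\item[(C)]
Let
$$
\mu_c(x):=c|x|^{-N}\left[\log\left(e+\frac1{|x|}\right)\right]^{-\frac N2-1}.
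$$
With $\mu=\mu_c$, a local-in-time solution exists when $c$ is small and does not exist when $c$ is large.
\end{itemize}
More is known when the diffusion is linear.
\begin{itemize}
\item[(D)]
Let $m=1$. Baras and Pierre~\cite{BP} characterized solvability by a dual inequality.
Up to constants, their criterion can be expressed by capacities; see \cite{DP,Ng}.
Following work of Torebek~\cite{To}, Hisa~\cite{Hi} recently computed the critical coefficient of the singularity in (C) and proved existence at that coefficient.
\end{itemize}
The results in (D) rest on the Duhamel formula.
For $m\ne1$, we know of no earlier determination of the best constant in (A) or of the threshold in (C).
Our aim is to find the threshold for an arbitrary measure.
\vspace{5pt}

Solutions are understood in the same sense as in \cite{IM,IMS}.
\begin{definition}
\label{Def}
Let $\mu\in{\mathcal M}$. A nonnegative function $u\in L^p_{\rm loc}(\R^N\times[0,T))$ is a solution to problem~\eqref{eq:P} in $\R^N\times(0,T)$ if
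$$
\int_0^T\!\!\int_{\R^N}(-u\partial_t\phi-u^m\Delta\phi-u^p\phi)\,\dee x\,\dee t=\int_{\R^N}\phi(\cdot,0)\,\dee\mu,
\quad\phi\in C^{2;1}_c(\R^N\times[0,T)).
$$
\end{definition}

Two quantities enter our results. The first comes from the diffusion.
Let $\cB_M(t)$ be the Barenblatt solution to $\partial_tv=\Delta v^m$ with mass $M$, and set
$$
F:=\cB_1(1),\qquad A:=\int_{\R^N}F^p\,\dee x,\qquad \Lambda_*:=\frac{1}{\gamma\kappa A}.
$$
For $m<1$ and $n:=1/(1-m)$, we have $F(x)=\big(C_F+\frac{1-m}{2m\kappa}|x|^2\big)^{-n}$ for some $C_F>0$, and hence
$$
\Lambda_*=\pi Nmn\,\frac{\Gamma(pn)}{\Gamma(pn-N/2)}\left(\frac{\Gamma(n-N/2)}{\Gamma(n)}\right)^{q}.
$$
For $m=1$, we have $\Lambda_*=\pi Nq^{N/2}$.

The second quantity is the best constant in an embedding, and it does not involve $m$.
For $\mu,\nu\in{\mathcal M}$ and $r,R>0$, set
$$
E(\nu,r):=\frac1{\omega_Nr^N}\int_{\R^N}\nu(B(x,r))^q\,\dee x,
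$$
\begin{equation}
\label{eq:Lambda}
\Lambda_R(\mu):=\sup\left\{\int_0^RE(h\mu,r)\,\frac{\dee r}{r}\,:\,h\ge0,\ \int_{\R^N}h^q\,\dee\mu\le1\right\},
\qquad \Lambda_0(\mu):=\lim_{R\to+0}\Lambda_R(\mu).
\end{equation}
Fix $\alpha\in(0,1/2)$. We define $\Lambda^\pm_R(\mu)$ by inserting the factor $b_\pm(r/R)$ in the $r$-integral in \eqref{eq:Lambda}, where
$$
b_\pm(\xi):=1\pm\left(\log\frac e\xi\right)^{-\alpha},\quad 0<\xi\le1 .
$$
Unless stated otherwise, constants $C$ and $c$ depend only on $N$, $m$, and $\alpha$.
\vspace{5pt}

Our first two theorems give a necessary condition and a sufficient condition with the same constant.
\begin{theorem}
\label{Thm1}
Assume \eqref{eq:range}. There exists $c>0$ with the following property.
If problem~\eqref{eq:P} has a solution in $\R^N\times(0,T)$, where $T<\infty$, then
$$
\Lambda^-_R(\mu)\le\Lambda_*\quad\mbox{for}\quad R=cT^\theta .
$$
\end{theorem}
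\begin{theorem}
\label{Thm2}
Assume \eqref{eq:range}. There exist $c,C>0$ with the following property. If $\mu\in{\mathcal M}$ satisfies
$$
\Lambda^+_R(\mu)\le\Lambda_*\quad\mbox{for some}\quad R>0,
$$
then problem~\eqref{eq:P} has a solution $u$ in $\R^N\times(0,T)$, where $T=cR^\kappa$, such that
$$
t\log\left(e+\frac Tt\right)\|u(t)\|_\infty^{p-1}\le C,\quad 0<t<T.
$$
\end{theorem}
\begin{remark}
\label{Rem1}
The transformation $u\mapsto\lambda^Nu(\lambda x,\lambda^\kappa t)$ preserves equation~\eqref{eq:E} and the mass.
It is therefore enough to prove Theorem~{\rm\ref{Thm1}} for $T=1$ and Theorem~{\rm\ref{Thm2}} for $R=1$.
\end{remark}
These theorems make assertions (A), (B), and (C) exact in the following sense.
\begin{corollary}
\label{Cor1}
Assume \eqref{eq:range}, and let $\mu\in{\mathcal M}$.
\begin{itemize}
\item[{\rm(1)}]
Problem~\eqref{eq:P} has a local-in-time solution if $\Lambda_0(\mu)<\Lambda_*$, and it has none if $\Lambda_0(\mu)>\Lambda_*$.
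Thus the threshold for the initial data $\lambda\mu$ is $\lambda=(\Lambda_*/\Lambda_0(\mu))^{N/2}\in[0,\infty]$.
\item[{\rm(2)}]
If problem~\eqref{eq:P} has a local-in-time solution, then
$$
\limsup_{\sigma\to+0}\,|\log\sigma|^{\frac N2}\sup_{z\in\R^N}\mu(B(z,\sigma))\le\Lambda_*^{\frac N2}.
$$
The constant on the right-hand side cannot be lowered.
\end{itemize}
\end{corollary}
\begin{corollary}
\label{Cor2}
Assume \eqref{eq:range}. Problem~\eqref{eq:P} with $\mu=\mu_c$ has a local-in-time solution if and only if
$$
c\le c_*:=\frac1{(N+2)\omega_N}\left(\frac{\Lambda_*}{q}\right)^{\frac N2}.
$$
\end{corollary}
For $m=1$, $c_*$ is the number found in \cite{Hi}.
For $N=2$, a direct computation gives $\Lambda_*=4\pi$ and $c_*=1/2$ for all $m>0$.
In the plane, the threshold of every measure is therefore independent of $m$.

For fast diffusion, we also obtain the form of \eqref{eq:IM} which is optimal up to a constant factor in~$T$.
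\begin{theorem}
\label{Thm3}
Assume \eqref{eq:range} and $m<1$. Let $a=a(N,m)>0$ be given by \eqref{eq:a}, and set
$$
\cR(M):=\exp\left[\Lambda_*\left(M^{-\gamma}-a\log M^{-\gamma}\right)\right].
$$
There exist $M_0,C>0$ such that the following hold for $M\in(0,M_0]$, $z\in\R^N$, and $\sigma>0$.
\begin{itemize}
\item[{\rm(1)}]
If $\mu(B(z,\sigma))\ge M$ and problem~\eqref{eq:P} has a solution in $\R^N\times(0,T)$, then $T^\theta\le C\sigma\cR(M)$.
\item[{\rm(2)}]
If $\mu$ is the uniform distribution of mass $M$ on $B(z,\sigma)$, then problem~\eqref{eq:P} has a solution in $\R^N\times(0,T)$ with $T^\theta=C^{-1}\sigma\cR(M)$.
\end{itemize}
Furthermore, there exists $\mu\in L^1(\R^N)$ with $\Lambda_1(\mu)\le\Lambda_*$ for which problem~\eqref{eq:P} has no local-in-time solution.
\end{theorem}
\begin{remark}
{\rm(1)} By Theorem~{\rm\ref{Thm3}}, if $m<1$ and $\sigma/T^\theta$ is small, then every initial trace satisfies
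$$
\mu(B(z,\sigma))\le\left[\frac1{\Lambda_*}\log\frac{T^\theta}\sigma+a\log\log\frac{T^\theta}\sigma-C\right]^{-\frac N2},
$$
and only the additive constant $C$ can be improved.
\vspace{3pt}\newline
{\rm(2)} One might expect local solvability to be equivalent to the condition that $\Lambda_R(\mu)\le\Lambda_*$ for some $R>0$.
The last assertion of Theorem~{\rm\ref{Thm3}} disproves this, so the factor $b_+$ cannot be dropped.
When $m<1$ and $\Lambda_0(\mu)=\Lambda_*$, both existence and nonexistence occur.
Theorems~{\rm\ref{Thm1}} and {\rm\ref{Thm2}} decide some of these borderline measures, such as $\mu_{c_*}$, but not all of them.
We do not treat the case $p>p_m$.
\end{remark}

We outline the proofs of Theorems~\ref{Thm1} and \ref{Thm2}.
An isolated cluster of small mass $M$ spreads like a Barenblatt solution, and its mass grows according to $t\,\dee M/\dee t\approx AM^q$.
Such logarithmic corrections of Barenblatt solutions at the critical exponent are classical; see \cite{Ga,GV}.
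A general measure has clusters at all scales, and they merge.
Since $f(B(y,r))$ is monotone in $r$, merging affects only a few scales.
We use this to show that, while the diffusion length grows from about $e^{-(j+1)^2}$ to about $e^{-j^2}$, the flow has the same effect on larger scales as multiplying the data $f$ by $1+\kappa AW$, where $W$ is a truncated Wolff potential of $f$.
This multiplication raises the embedding constant, and removing the scales already passed lowers it.
The two effects cancel exactly at the level $\Lambda_*$ (Proposition~\ref{Proposition:3.1}).
The link between Wolff potentials and $L^q$ energies goes back to \cite{HW}, and the use of weighted norm inequalities for superlinear equations to \cite{BP,KV}.

Section~2 collects facts on the diffusion flow and on the energies, and Section~3 contains the main estimate.
Theorem~\ref{Thm1} is proved in Section~4, Theorem~\ref{Thm2} and the corollaries in Section~5, and Theorem~\ref{Thm3} in Section~6.

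%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%
Let $X$ be the set of nonnegative functions in $L^1(\R^N)\cap L^\infty(\R^N)$, and set $\beta:=\min\{1,\kappa\}$.
We use the following standard facts; for (F1)--(F3), see \cite{V1,V2,V3}.
\begin{itemize}
\item[(F1)]
For $f\in X$ and nonnegative $Q\in L^1\cap L^\infty(\R^N\times(0,T))$, the problem
\begin{equation}
\label{eq:Q}
\partial_tv=\Delta v^m+Q,\qquad v(0)=f
\end{equation}
has a unique bounded solution in $C([0,T];L^1)$.
It is continuous for $t>0$, it is the increasing limit of the solutions to the zero Dirichlet problems in balls, and $\|v(t)\|_1=\|f\|_1+\int_0^t\|Q\|_1\,\dee s$.
The comparison principle and the $L^1$ contraction principle hold. We write $v=S(t)f$ if $Q=0$.

Picard iteration gives a unique solution $u$ of this class to problem~\eqref{eq:P} with $\mu=f$, which we call the {\it bounded solution}.
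It exists on a maximal interval $[0,T_f)$, and it can be continued as long as $\|u(t)\|_\infty$ stays bounded.
It is radially non-increasing if $f$ is. If $m<1$ and $f\ne0$, it is positive and smooth for $t>0$.
\item[(F2)] ({\it Concentration comparison.})
Let $f,g\in X$, with $g$ radially non-increasing.
We write $f\prec g$ if $f(\Omega)\le g(B(0,r))$ whenever $\Omega$ has volume $\omega_Nr^N$.
In this case $\|f\|_s\le\|g\|_s$ for $s\in[1,\infty]$, and $S(t)f\prec S(t)g$.
Moreover, $S(t)f\prec\cB_M(t)$ for any $f\in X$ of mass $M$, so that
\begin{equation}
\label{eq:sharp}
t\|S(t)f\|_p^p\le t\|\cB_M(t)\|_p^p=AM^q,\qquad t\|S(t)f\|_\infty^{p-1}\le t\|\cB_M(t)\|_\infty^{p-1}=CM^\gamma .
\end{equation}
\item[(F3)] ({\it Aleksandrov reflection.})
Let $f$ vanish outside $B(0,\delta)$, and let $v=S(t)f$.
In any half-space containing $B(0,\delta)$, the function $v$ dominates its mirror image. Consequently,
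\begin{equation}
\label{eq:refl}
v(y)\le v(x)\quad\mbox{if}\quad|y|\ge|x|+2\delta .
\end{equation}
\item[(F4)] ({\it Local smoothing.})
Let $f\in X$. If $m<1$, then by \cite{HP}
\begin{equation}
\label{eq:HP}
[S(t)f](x)\le Ct^{-\frac N\kappa}f(B(x,\ell))^{\frac2\kappa}+C(t/\ell^2)^{\frac1{1-m}},\quad t,\ell>0.
\end{equation}
If $m>1$, $\rho>0$, and $Z:=\sup_{\sigma\ge\rho}(\rho/\sigma)^{\kappa/(m-1)}f(B(x,\sigma))$, then by \cite{BCP} we have
$[S(t)f](x)\le Ct^{-N/\kappa}Z^{2/\kappa}$ for $t\le c\rho^\kappa Z^{1-m}$.
\end{itemize}
Suppose that $\sup_zf(B(z,\ell))\le1$.
We apply (F4), with $\rho$ a large multiple of $t^\theta$ if $m>1$, or the Gauss kernel if $m=1$. This gives
\begin{equation}
\label{eq:loc}
t\,[S(t)f](x)^{p-1}\le C\left(f(B(x,\ell))+(t^\theta/\ell)^\beta\right)^\gamma\quad\mbox{for}\quad t^\theta\le c\ell .
\end{equation}
Next, suppose that $Q\le\lambda(t)v$ in \eqref{eq:Q}. Then
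\begin{equation}
\label{eq:sand}
S(t)f\le v(t)\le G(t)\,S\left(\int_0^tG^{m-1}\,\dee s\right)f,\qquad G(t):=\exp\int_0^t\lambda\,\dee s,
\end{equation}
because the right-hand side solves $\partial_tw=\Delta w^m+\lambda(t)w$.

\begin{lemma}
\label{Lemma:flux}
Let $D\ge1$ and $0<r\le\sigma$. Let $v$ solve \eqref{eq:Q} for $0<t\le r^\kappa$, and assume that
$$
Q\le\lambda(t)v,\quad \int_0^{r^\kappa}\lambda\,\dee t\le1,\quad t\|v(t)\|_\infty^{p-1}\le D,\quad\sup_zf(B(z,\sigma))\le D.
$$
Then there exists $C=C(N,m,D)$ such that, for $z\in\R^N$ and $t\le r^\kappa$,
$$
\int_{B(z,\sigma)}v(t)\,\dee x\le C,\qquad \sigma^{-2}\int_0^{r^\kappa}\!\!\int_{B(z,\sigma)}v^m\,\dee x\,\dee s\le C\left(\frac r\sigma\right)^\beta .
$$
\end{lemma}
{\bf Proof.}
Set $Z(t):=\sup_z\int_{B(z,\sigma)}v(t)\,\dee x$.
By H\"older's inequality if $m\le1$, and by the $L^\infty$ bound if $m>1$,
\begin{equation}
\label{eq:vm}
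\sigma^{-2}\int_{B(z,\sigma)}v^m\,\dee x\le\lambda_1(t)(1+Z(t)),\qquad
\lambda_1(t):=\begin{cases}C\sigma^{-\kappa}&(m\le1),\\ C\sigma^{-2}t^{\frac2\kappa-1}&(m>1).\end{cases}
\end{equation}
Here $\int_0^{r^\kappa}\lambda_1\,\dee t\le C(r/\sigma)^\beta$.
Testing \eqref{eq:Q} with a cut-off function for $B(z,\sigma)$ in $B(z,2\sigma)$ gives $Z(t)\le C+C\int_0^t(\lambda+\lambda_1)(1+Z)\,\dee s$.
Both estimates now follow from Gronwall's inequality. $\Box$\vspace{5pt}

In particular, if $\|f\|_1\le1$ and $f$ vanishes outside $B(0,\sigma/2)$, then conservation of mass gives
\begin{equation}
\label{eq:tail}
\int_{|x|>\sigma}S(t)f\,\dee x\le C(t^\theta/\sigma)^\beta .
\end{equation}
The next lemma shows that the first inequality in \eqref{eq:sharp} is almost an equality for concentrated data.

\begin{lemma}
\label{Lemma:bump}
Let $f\in X$ have mass $M\le1$ and vanish outside $B(0,\delta t^\theta)$, where $\delta\in(0,1]$. Then
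$$
t\|S(t)f\|_p^p\ge AM^q-C\delta^{\beta_1},\qquad\beta_1:=\frac{\beta}{N+3}.
$$
\end{lemma}
{\bf Proof.}
We may assume that $t=1$ and $\delta=\epsilon^{N+3}$ with $\epsilon$ small. Set
$$
v:=S(\epsilon^{3\kappa})f,\qquad \underline v(r):=\min_{|x|\le r}v(x),\qquad g(x):=\underline v(|x|){\bf 1}_{B(0,\epsilon^2)}(x),
$$
and put $\underline v(r):=\|v\|_\infty\le C\epsilon^{-3N}$ for $r<0$.
By \eqref{eq:refl}, $\underline v(|x|)\le v(x)\le\underline v(|x|-2\delta)$. Since $\underline v$ is monotone,
$$
\int_{B(0,\epsilon^2)}(v-g)\,\dee x\le C\epsilon^{2(N-1)}\delta\|v\|_\infty\le C\epsilon .
$$
Together with \eqref{eq:tail}, this gives $M_1:=\|g\|_1\ge M-C\epsilon^\beta$.

Let $C_1$ be a large constant. If $M_1\le C_1\epsilon^N$, then $M\le C\epsilon^\beta$ and there is nothing to prove.
Otherwise $\cB_{M_1}(\epsilon^\kappa)\le C\epsilon^{-N}\le M_1/(\omega_N\epsilon^{2N})$.
Since $g(B(0,r))\ge M_1\min\{1,(r/\epsilon^2)^N\}$, it follows that $\cB_{M_1}(\epsilon^\kappa)\prec g$.
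By $g\le v$ and (F2),
$$
\|S(1)f\|_p^p\ge\|S(1-\epsilon^{3\kappa})g\|_p^p\ge\frac{AM_1^q}{1-\epsilon^{3\kappa}+\epsilon^\kappa}\ge AM^q-C\epsilon^\beta .\quad\Box
$$

We turn to the energies. For a kernel $H\ge0$, set $H_r(x):=H(x/r)$ and
$$
E_H(\nu,r):=r^{-N}\int_{\R^N}(H_r*\nu)^q\,\dee x,\qquad \cW(\nu,r):=\int_{\R^N}\nu(B(y,r))^\gamma\,\dee\nu(y).
$$
Then $E=E_H$ for $H=\omega_N^{-1/q}{\bf 1}_{B(0,1)}$.
We also use the kernel $K(x):=c_K\exp(-\sqrt{1+|x|^2})$, normalized by $\|K\|_q=1$. It satisfies
\begin{equation}
\label{eq:K}
K(x+y)\ge e^{-|y|}K(x),\qquad|\nabla K|+|\nabla^2K|\le CK .
\end{equation}

\begin{lemma}
\label{Lemma:kernel}
Let $\nu\in{\mathcal M}$, $h\ge0$, $r>0$, and $\eta\in(0,1/2]$. Then
\begin{align}
\label{eq:Eball}
E(\nu,r)&\ge(1-\eta)^N\cW(\nu,\eta r), & E(h\nu,r)&\le\int h(y)^q\nu(B(y,2r))^\gamma\,\dee\nu(y),\\
\label{eq:EK}
E_K(\nu,r)&\ge e^{-\gamma\eta}\,\cW(\nu,\eta r), & E_K(h\nu,r)&\le(1+C\eta)\int h(y)^q\nu(B(y,r/\eta))^\gamma\,\dee\nu(y).
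\end{align}
\end{lemma}
{\bf Proof.}
We have $E_H(\nu,r)=\iint H(z)(H_r*\nu)(y+rz)^\gamma\,\dee z\,\dee\nu(y)$.
The lower bounds follow if we keep only the part of $\nu$ in $B(y,\eta r)$ in the convolution.

Suppose next that any two points of $\{H>0\}$ are at distance less than $d$, and let $\nu_y$ be the restriction of $\nu$ to $B(y,dr)$.
By H\"older's inequality, $(H_r*(h\nu))^q\le(H_r*(h^q\nu))(H_r*\nu)^\gamma$.
Since $\gamma q'=q$, the inequalities of H\"older and Minkowski give
\begin{align*}
E_H(h\nu,r)&\le\int h(y)^q\,r^{-N}\!\int H_r(x-y)(H_r*\nu_y)(x)^\gamma\,\dee x\,\dee\nu(y)\\
&\le\|H\|_q^q\int h(y)^q\nu(B(y,dr))^\gamma\,\dee\nu(y).
\end{align*}
This proves \eqref{eq:Eball}.
For \eqref{eq:EK}, we split $K$ into its restriction to $B(0,1/(2\eta))$ and the restrictions of the remainder to the cubes of a grid with diameter $1$.
The $L^q$ norms of the pieces add up to at most $1+C\eta$.
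We apply the last estimate with $d=1/\eta$ to each piece and use Minkowski's inequality. $\Box$

\begin{lemma}
\label{Lemma:transfer}
Fix $\alpha'\in(\alpha,1/2)$, and set $\tilde b_\pm(r):=1\pm|\log r|^{-\alpha'}$.
For every sufficiently small $R_0>0$, there exists $R>0$ such that, for all $\nu\in{\mathcal M}$,
$$
\int_0^{R_0}\tilde b_+E_K(\nu,r)\,\frac{\dee r}r\le\int_0^1b_+E(\nu,r)\,\frac{\dee r}r,\qquad
\int_0^Rb_-\Big(\frac rR\Big)E(\nu,r)\,\frac{\dee r}r\le\int_0^{R_0}\tilde b_-E_K(\nu,r)\,\frac{\dee r}r .
$$
\end{lemma}
{\bf Proof.}
Let $r$ be small, $s:=|\log r|$, and $\sigma:=rs^2$. Then $\dee\sigma/\sigma=(1-2/s)\,\dee r/r$.
Lemma~\ref{Lemma:kernel} with $h=1$ and $\eta=1/s$ gives
$$
E_K(\nu,r)\le(1+C/s)E(\nu,\sigma),\qquad E(\nu,r)\le(1+C/s)E_K(\nu,\sigma).
$$
For large $s$, we have $(1+C/s)\tilde b_+(r)\le b_+(\sigma)$ and $(1+C/s)(1-s^{-\alpha})\le\tilde b_-(\sigma)$.
Also $b_-(r/R)\le1-s^{-\alpha}$ if $r<R\le1/e$. It remains to change variables from $r$ to $\sigma$. $\Box$\vspace{5pt}

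Set $\rho_j:=e^{-j^2}$ and $\rho_\infty:=0$. Given $R_0\in[\rho_j,1]$ and a measurable weight $b:(0,R_0)\to[0,2]$, define
$$
\cE_j(\nu):=\int_{\rho_j}^{R_0}b(r)E_K(\nu,r)\,\frac{\dee r}r,\qquad
\cN_j(\mu):=\sup\left\{\cE_j(h\mu):h\ge0,\ \int h^q\,\dee\mu\le1\right\}.
$$
Then $\cN_j(\mu)\nearrow\cN_\infty(\mu)$. We call a function $\psi$ {\it $j$-admissible} if
\begin{equation}
\label{eq:psi}
\psi=\int_{\rho_j}^{R_0}\chi_\sigma\,\frac{\dee\sigma}\sigma,\quad \chi_\sigma:=\frac{b(\sigma)}{\sigma^N}K_\sigma*g(\cdot,\sigma),\quad
g\ge0,\quad\int_{\rho_j}^{R_0}\!\!\int_{\R^N}g^{q'}\frac{b(\sigma)}{\sigma^{N+1}}\,\dee x\,\dee\sigma\le1 .
\end{equation}
By duality, $\cE_j(\nu)^{1/q}$ is the supremum of $\int\psi\,\dee\nu$ over such $\psi$. Since $q'/q=N/2$, we obtain
\begin{equation}
\label{eq:dual}
\cN_j(\mu)^{\frac N2}=\sup\left\{\int\psi^{q'}\,\dee\mu:\psi\mbox{ is $j$-admissible}\right\}.
\end{equation}
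Admissible functions are lower semicontinuous, and their translates are admissible.
Hence $\cN_j$ is monotone and vaguely lower semicontinuous, and it does not increase under mollification.

%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for solutions to problem~\eqref{eq:P}}
%%%%%%%%%%%%%%%%%%%%%%
In this section, we follow a bounded solution across one block of scales $(\rho_{j+1},\rho_j)$. Set
$$
\delta_j:=j^{-n_0},\qquad T_j:=(\delta_j^2\rho_j)^\kappa,\qquad\epsilon_j:=j^{-2}\log j,
$$
where $n_0=n_0(N,m)\ge2$ is so large that
\begin{equation}
\label{eq:delta}
\delta_j^{\beta_1}\le j^{-3q'},\qquad(j\delta_j)^\beta\le j^{-3q'}=j^{-3}j^{-\frac{3N}2}.
\end{equation}

\begin{proposition}
\label{Proposition:3.1}
Let $D\ge1$. There exist $j_0$ and $C$, depending only on $N$, $m$, and $D$, with the following property.
Let $j\ge j_0$, let $R_0$ and $b$ be as in the definition of $\cN_j$, and let $f\in X$ satisfy
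\begin{equation}
\label{eq:hyp}
\sup_zf(B(z,\sigma))\le D\left(\log\frac e\sigma\right)^{-\frac N2}\ \mbox{ for }\ \sigma\in[\rho_j,1],\qquad\|f\|_\infty^{p-1}\le T_{j+1}^{-1}.
\end{equation}
Then the bounded solution $u$ with initial data $f$ exists on $[0,T_j]$ and satisfies there
\begin{equation}
\label{eq:sup}
\|u(t)\|_\infty^{p-1}\le C\min\left\{\|f\|_\infty^{p-1},\,j^{-2}t^{-1}\right\},\qquad\sup_z\int_{B(z,1)}u(t)\,\dee x\le C .
\end{equation}
In particular, $\|u(T_j)\|_\infty^{p-1}\le T_j^{-1}$. Furthermore, the following hold for $\lambda\in[1/2,2]$.
\begin{itemize}
\item[{\rm(1)}]
If $b\le\lambda$ on $(\rho_{j+1},\rho_j)$ and $\cN_j(u(T_j))\le\lambda\Lambda_*$, then $\cN_{j+1}(f)\le(\lambda+C\epsilon_j)\Lambda_*$.
\item[{\rm(2)}]
If $b\ge\lambda$ on $(\rho_{j+1},\rho_j)$ and $\cN_{j+1}(f)\le\lambda\Lambda_*$, then $\cN_j(u(T_j))\le(\lambda+C\epsilon_j)\Lambda_*$.
\end{itemize}
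\end{proposition}
{\bf Proof.}
Throughout the proof, $j$ is large and $\delta:=\delta_j$. Set $k:=\kappa A$, so that $\gamma k\Lambda_*=1$, and
$$
W(y):=\int_{\rho_{j+1}}^{\rho_j}f(B(y,r))^\gamma\,\frac{\dee r}r,\qquad\tilde f:=(1+kW)f .
$$
By \eqref{eq:hyp},
\begin{equation}
\label{eq:small}
f(B(y,2\rho_j))^\gamma\le Cj^{-2},\qquad W\le Cj^{-1}.
\end{equation}

\step1 We prove \eqref{eq:sup}. Let $G(t):=\exp\int_0^t\|u\|_\infty^{p-1}\,\dee s$.
As long as $t\le T_j$ and $G(t)\le2$, the first estimate in \eqref{eq:sup} follows from \eqref{eq:sand} and from \eqref{eq:loc} with $\ell=\rho_j$.
Since $\log(T_j/T_{j+1})\le Cj$, it implies
\begin{equation}
\label{eq:int}
\int_0^{\min\{t,T_{j+1}\}}\|u\|_\infty^{p-1}\,\dee s\le C\epsilon_j,\qquad\int_0^t\|u\|_\infty^{p-1}\,\dee s\le Cj^{-1}.
\end{equation}
Thus $G$ does not reach $2$, and $u$ exists on $[0,T_j]$.
Lemma~\ref{Lemma:flux} now applies to $u$ whenever $r^\kappa\le T_j$ and $r\le\sigma\le1$. This gives the second estimate in \eqref{eq:sup}.

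\step2 Let $\psi$ be $j$-admissible and $\varphi:=\psi^{q'}$.
Then $\varphi$ is bounded, and $|\nabla\varphi|\le C\varphi/\rho_j$ by \eqref{eq:K}. Set
$$
Y(t):=\int u(t)\varphi\,\dee x,\qquad Y_*:=\sup_{t\le T_j}Y(t),\qquad\Pi(t):=\int_0^t\!\!\int u^p\varphi\,\dee x\,\dee s\le Cj^{-1}Y_* .
$$
We prove that diffusion hardly changes $Y$, in the sense that
\begin{equation}
\label{eq:Y}
|Y(t)-Y(0)-\Pi(t)|\le Cj^{-2}(1+Y_*),\quad t\le T_j .
\end{equation}
Let $f_1:=u(t)$, $f_2:=f+\int_0^tu^p\,\dee s$, and $U:=\int_0^tu^m\,\dee s$, so that $f_1-f_2=\Delta U$.
By Lemma~\ref{Lemma:flux} and \eqref{eq:delta},
$$
\sigma^{-2}U(B(z,\sigma))\le\tau_\sigma:=Cj^{-2q'}(\rho_j/\sigma)^\beta,\quad\sigma\in[\rho_j,1].
$$
With the notation of \eqref{eq:psi}, we write
$$
\varphi=\int_{\rho_j}^{R_0}\Theta_\sigma\,\frac{\dee\sigma}\sigma,\qquad
\Theta_\sigma:=q'\left(\int_\sigma^{R_0}\chi_s\,\frac{\dee s}s\right)^{q'-1}\chi_\sigma\le q'\psi^{q'-1}\chi_\sigma .
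$$
By \eqref{eq:K}, $|\nabla^i\Theta_\sigma|\le C\sigma^{-i}\Theta_\sigma$ for $i=1,2$, and the same holds for $\chi_\sigma$.
In particular, each of these functions is comparable to a constant on balls of radius $\sigma$.
Fix $0\le\zeta\in C_c^\infty(B(0,1))$ with integral $1$, and set $\zeta_z:=\zeta((\cdot-z)/\sigma)$.
Estimating either directly or after integration by parts, we find
\begin{align*}
\left|\int(f_1-f_2)\Theta_\sigma\zeta_z\,\dee x\right|
&\le C\Theta_\sigma(z)\min\{\tau_\sigma,(f_1+f_2)(B(z,\sigma))\}\\
&\le C\tau_\sigma^{\frac1{q'}}\chi_\sigma(z)\left(\int_{B(z,\sigma)}(f_1+f_2)\varphi\,\dee x\right)^{\frac1q}.
\end{align*}
We integrate this against $\sigma^{-N-1}\dee z\,\dee\sigma$ and use H\"older's inequality.
By Young's inequality, $\iint\chi_\sigma^{q'}\sigma^{-N-1}\,\dee z\,\dee\sigma\le C$. Hence
$$
\left|\int(f_1-f_2)\varphi\,\dee x\right|\le C\left(\int_{\rho_j}^{R_0}\tau_\sigma^{\frac q{q'}}\,\frac{\dee\sigma}\sigma\int(f_1+f_2)\varphi\,\dee x\right)^{\frac1q}\le Cj^{-2}Y_*^{\frac1q}.
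$$
This proves \eqref{eq:Y}, which in turn gives $Y_*\le C(1+Y(0))$.

\step3 We compute the contribution of the source:
\begin{equation}
\label{eq:Pi}
\left|\Pi(T_j)-k\int W\varphi\,\dee f\right|\le C\epsilon_jY_* .
\end{equation}
Fix $t=r^\kappa\in[T_{j+1},T_j]$, and let $\ell:=r/\delta\le\delta\rho_j$. For $y,z\in\R^N$, set
\begin{align*}
&B:=B(z,\ell),\qquad B_\pm:=B(z,(1\pm j^{-1})\ell),\qquad I(z):=t\int_Bu(t)^p\,\dee x,\\
&M_-(y):=f(B(y,\delta r)),\qquad M_+(y):=f(B(y,4\ell)).
\end{align*}

We first bound $I(z)$ from above. Let $v:=S(\cdot)(f{\bf 1}_{B_+})\le u$, and let $\zeta$ be a cut-off function for $B$ in $B_+$ with $|\Delta\zeta|\le Cj^2\ell^{-2}$.
By Lemma~\ref{Lemma:flux}, $\int_0^t\!\int u^m|\Delta\zeta|\,\dee x\,\dee s\le Cj^2\delta^\beta$.
Then \eqref{eq:int} and Gronwall's inequality give $\int u(s)\zeta\,\dee x\le C(f(B_+)+j^2\delta^\beta)$ for $s\le t$.
Testing the equation for $u-v$ with $\zeta$, we obtain
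$$
\int_B(u-v)(t)\,\dee x\le Cj^2\delta^\beta+Cj^{-1}f(B_+).
$$
Since $u^p\le v^p+pu^{p-1}(u-v)$, it follows from \eqref{eq:sharp} and \eqref{eq:sup} that
$I(z)\le Af(B_+)^q+Cj^{-3}f(B_+)+C\delta^\beta$.
If $f(B(z,2\ell))\ge j^{-3N/2}$, then $\delta^\beta\le j^{-3}f(B(z,2\ell))$.
Otherwise, \eqref{eq:loc} and \eqref{eq:sand} give $tu(t)^{p-1}\le Cj^{-3}$ on $B$.
In both cases,
\begin{equation}
\label{eq:Iup}
I(z)\le A\int_{B_+}M_+^\gamma\,\dee f+Cj^{-3}\left(f(B(z,2\ell))+\int_Bu(t)\,\dee x\right).
\end{equation}

For the lower bound, let $y\in B_-$. Then $B(y,\ell/j)\subset B$ and $u(t)\ge S(t)(f{\bf 1}_{B(y,\delta r)})$.
By Lemma~\ref{Lemma:bump}, \eqref{eq:sharp}, \eqref{eq:tail}, and \eqref{eq:delta}, we have $I(z)\ge AM_-(y)^q-Cj^{-3q'}$. Therefore
$$
I(z)\ge AM_-(y)^q-Cj^{-3}M_-(y);
$$
indeed, if $M_-(y)<j^{-3N/2}$ and $C\ge A$, then the right-hand side is not positive.
We divide by $M_+(y)\ge f(B_-)$ and integrate over $B_-$ with respect to $\dee f(y)$.
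Since $1-\xi^q\le C(1-\xi^\gamma)$ on $[0,1]$, we get
\begin{equation}
\label{eq:Ilow}
I(z)\ge\int_{B_-}\left[AM_+^\gamma-C(M_+^\gamma-M_-^\gamma)-Cj^{-3}\right]\dee f .
\end{equation}

Now multiply \eqref{eq:Iup} and \eqref{eq:Ilow} by $\varphi(z)/(\omega_N\ell^N)$ and integrate in $z$.
On balls of radius $2\ell$, the function $\varphi$ is constant up to a factor $1+O(j^{-1})$.
Also $tu^{p-1}$ and $M_+^\gamma$ are $O(j^{-2})$. Hence
$$
\left|t\int u(t)^p\varphi\,\dee x-A\int f(B(y,r))^\gamma\varphi(y)\,\dee f(y)\right|\le C\int(M_+^\gamma-M_-^\gamma)\varphi\,\dee f+Cj^{-3}Y_* .
$$
We integrate this against $\dee t/t=\kappa\,\dee r/r$ over $[T_{j+1},T_j]$. The first error term telescopes, since by \eqref{eq:small}
$$
\int_{T_{j+1}^\theta}^{T_j^\theta}\left[f(B(y,4r/\delta))^\gamma-f(B(y,\delta r))^\gamma\right]\frac{\dee r}r
\le f(B(y,\rho_j))^\gamma\log\frac4{\delta^2}\le C\epsilon_j .
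$$
By \eqref{eq:small}, changing the limits $T_{j+1}^\theta$, $T_j^\theta$ to $\rho_{j+1}$, $\rho_j$ in the main term costs $C\epsilon_jY_*$.
By \eqref{eq:int}, $\Pi(T_{j+1})\le C\epsilon_jY_*$. This proves \eqref{eq:Pi}.

Steps 2 and 3 give $|\int(u(T_j)-\tilde f)\varphi\,\dee x|\le C\epsilon_j(1+\int\varphi\,\dee\tilde f)$. By \eqref{eq:dual},
\begin{equation}
\label{eq:equiv}
\min\{\cN_j(u(T_j)),\cN_j(\tilde f)\}\le\lambda\Lambda_*\ \Longrightarrow\
\max\{\cN_j(u(T_j)),\cN_j(\tilde f)\}\le(\lambda+C\epsilon_j)\Lambda_* .
\end{equation}

\step4 We prove assertion~(1).
Apply the upper bound in \eqref{eq:EK} with $\eta=1/j$ for $r\le\rho_j/j$ and with $\eta=1/2$ for the remaining $r$.
By \eqref{eq:small}, for any $h\ge0$,
$$
\int_{\rho_{j+1}}^{\rho_j}E_K(hf,r)\,\frac{\dee r}r\le\int h^q(W+C\epsilon_j)\,\dee f .
$$
By \eqref{eq:equiv}, $\cN_j(\tilde f)\le\lambda'\Lambda_*$ with $\lambda':=\lambda+C\epsilon_j$.
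Writing $hf=h(1+kW)^{-1}\tilde f$, we obtain
$$
\cE_{j+1}(hf)\le\lambda'\int h^q\left[\Lambda_*(1+kW)^{-\gamma}+W+C\epsilon_j\right]\dee f .
$$
Since $\gamma k\Lambda_*=1$, we have $\Lambda_*(1+kW)^{-\gamma}+W=\Lambda_*+O(W^2)$. As $W^2\le C\epsilon_j$, assertion~(1) follows.

We prove assertion~(2). Let $\psi$ be $j$-admissible and $h:=\psi^{q'-1}$, so that $|\nabla h|\le Ch/\rho_j$.
The lower bound in \eqref{eq:EK} with $\eta=1/j$ gives
$$
\int_{\rho_{j+1}}^{\rho_j}E_K(h\tilde f,r)\,\frac{\dee r}r
\ge\Big(1-\frac Cj\Big)\int h^q\int_{\rho_{j+1}}^{\rho_j/j}f(B(y,r))^\gamma\,\frac{\dee r}r\,\dee f
\ge\int h^q(W-C\epsilon_j)\,\dee f .
$$
On the other hand, $\cE_{j+1}(h\tilde f)\le\lambda\Lambda_*\int h^q(1+kW)^q\,\dee f$ by assumption.
Using $\gamma k\Lambda_*=1$ again, we obtain
$$
\cE_j(h\tilde f)\le\lambda\int h^q\left[\Lambda_*(1+kW)^q-W+C\epsilon_j\right]\dee f\le(\lambda+C\epsilon_j)\Lambda_*\int h^q\,\dee\tilde f .
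$$
Since $\int h^q\,\dee\tilde f=\int\psi^{q'}\,\dee\tilde f=\int\psi h\,\dee\tilde f\le\cE_j(h\tilde f)^{1/q}$, it follows that
$\int\psi^{q'}\,\dee\tilde f\le[(\lambda+C\epsilon_j)\Lambda_*]^{N/2}$.
By \eqref{eq:dual}, $\cN_j(\tilde f)\le(\lambda+C\epsilon_j)\Lambda_*$.
The implication \eqref{eq:equiv} also holds with $\lambda+C\epsilon_j$ in place of $\lambda$, and assertion~(2) follows. $\Box$\vspace{5pt}

In the next two sections, we set $d_j:=(j+1)^{-2\alpha'}$. Since $\alpha'<1/2$, we may enlarge $j_0$ so that
\begin{equation}
\label{eq:dj}
d_{j+1}+C\epsilon_j\le d_j\le\frac12\quad\mbox{for}\quad j\ge j_0,\qquad\sum_{j\ge j_0}T_j<\frac14,
\end{equation}
where $C$ is the constant in Proposition~\ref{Proposition:3.1}.
On $(\rho_{j+1},\rho_j)$, we have $\tilde b_-\le1-d_j$ and $\tilde b_+\ge1+d_j$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm1}}
%%%%%%%%%%%%%%%%%%%%%%
Let $u$ be a solution to problem~\eqref{eq:P} in $\R^N\times(0,T)$.
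For almost all $t$, we have $u(t)=\mu+\int_0^t(\Delta u^m+u^p)\,\dee s$ in the sense of distributions.
We use this formula to define $u(t)\in{\mathcal M}$ for every $t\in[0,T)$.
Then $u(t)$ is vaguely continuous in $t$, and $u(\cdot+\tau)$ solves problem~\eqref{eq:P} with initial data $u(\tau)$.

Definition~\ref{Def} imposes no regularity, so we need a comparison principle for such solutions.
Its proof uses the monotonicity of $-\Delta u^m$ in $H^{-1}$, which is due to Brezis~\cite{Br}.

\begin{lemma}
\label{Lemma:comp}
Let $f\in X$ satisfy $f\le\mu$. If $w$ solves \eqref{eq:Q} with $Q\le u^p$, then $w(t)\le u(t)$ for $t<T$.
Furthermore, the bounded solution $v$ with initial data $f$ satisfies $v(t)\le u(t)$ for $t<\min\{T,T_f\}$.
\end{lemma}
{\bf Proof.}
The second assertion follows by applying the first to the Picard iterates, which start from $0$ and increase to $v$.
For the first assertion, by (F1) we may replace $w$ by the solution to the zero Dirichlet problem in a ball $\Omega$.
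Fix $T'<T$. Then $w$ is bounded, $w^m\in L^2(0,T';H^1_0(\Omega))$, and $w\in H^1(0,T';H^{-1}(\Omega))$.

For $z\in H^{-1}(\Omega)$, set
$$
J(z):=\max\left\{\langle z,Y\rangle-\frac12\int_\Omega|\nabla Y|^2\,\dee x\,:\,0\le Y\in H^1_0(\Omega)\right\}.
$$
The maximizer $Y$ is the projection of $(-\Delta)^{-1}z$ onto a closed convex cone. Hence $J$ is of class $C^1$ and $J'(z)=Y$.
If $z$ is bounded, the regularity theory of the obstacle problem \cite[Chapter~IV]{KS} gives $Y\in W^{2,s}(\Omega)$ for all $s<\infty$ and $-\Delta Y=z{\bf 1}_{\{Y>0\}}$.
In particular, $Y\le C_\Omega\sup z_+$, and the outer normal derivative of $Y$ on $\partial\Omega$ is nonpositive.

Let $u_\epsilon$, $V_\epsilon$, $P_\epsilon$, and $\mu_\epsilon$ be the mollifications in $x$ of $u$, $u^m$, $u^p$, and $\mu$.
Then $\partial_tu_\epsilon=\Delta V_\epsilon+P_\epsilon$. Take $z=w-u_\epsilon$, so that $Y$ is bounded independently of $\epsilon$.
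By Green's formula, whose boundary term is nonpositive,
$$
\frac{\dee}{\dee t}J(z)\le\int_\Omega\left[(w^m-V_\epsilon)\Delta Y+(Q-P_\epsilon)Y\right]\dee x
\le\int_\Omega\left[\big((w^m-V_\epsilon)(w-u_\epsilon)\big)_-+C(Q-P_\epsilon)_+\right]\dee x,
$$
where $C$ is independent of $\epsilon$.
As $\epsilon\to0$, the first term of the last integrand tends to $0$ in measure, and it is bounded by $wV_\epsilon+w^mu_\epsilon$, which converges in $L^1$.
Thus both terms tend to $0$ in $L^1(\Omega\times(0,T'))$.
Also $J(z(0))\to0$, because $(f-\mu_\epsilon)_+\to0$ in $L^2(\Omega)$.
Hence $J(z(t))\to0$ for $t<T'$.

It follows that $\langle w(t)-u(t),\phi\rangle\le\frac12\int|\nabla\phi|^2\,\dee x$ for $0\le\phi\in C_c^\infty(\Omega)$.
Replacing $\phi$ by $s\phi$ and letting $s\to+0$, we obtain $w(t)\le u(t)$. $\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{Thm1}.}
Let $T=1$. By \eqref{eq:IM} and a covering argument, there exists $D=D(N,m)$ such that $u(t)$ satisfies the first condition in \eqref{eq:hyp} for all $\sigma\in(0,1]$ and $t\le1/2$.
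Take $j_0$ large, as in \eqref{eq:dj}, and let $R_0:=\rho_{j_0}$ and $b:=\tilde b_-$.

Let $\tau\in[0,1/4)$, let $f\in X$ satisfy $f\le u(\tau)$, and let $v$ be the bounded solution with initial data $f$.
Let $i\ge j_0$ be so large that $\|f\|_\infty^{p-1}\le T_{i+1}^{-1}$. Set
\begin{equation}
\label{eq:fj}
f_{i+1}:=f,\qquad f_j:=v(T_i+T_{i-1}+\dots+T_j)\quad\mbox{for}\quad j=i,\dots,j_0 .
\end{equation}
By Lemma~\ref{Lemma:comp} and downward induction, each $f_{j+1}$ satisfies \eqref{eq:hyp}, and Proposition~\ref{Proposition:3.1} shows that $f_j$ is well defined.
In particular, $T_f\ge T_{j_0}$.

Since $R_0=\rho_{j_0}$, we have $\cN_{j_0}(f_{j_0})=0$.
By Proposition~\ref{Proposition:3.1}-(1), \eqref{eq:dj}, and upward induction,
$$
\cN_j(f_j)\le(1-d_j)\Lambda_*\quad\mbox{for}\quad j=j_0,\dots,i+1 .
$$
Letting $i\to\infty$, we get $\cN_\infty(f)\le\Lambda_*$.
For almost all $\tau$, the measure $u(\tau)$ is a function, and so it is an increasing limit of such $f$.
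By lower semicontinuity, $\cN_\infty(u(\tau))\le\Lambda_*$, and then $\cN_\infty(\mu)\le\Lambda_*$.
The second inequality in Lemma~\ref{Lemma:transfer} gives $\Lambda_R^-(\mu)\le\Lambda_*$ with $R=R(N,m,\alpha)$. $\Box$

\begin{remark}
\label{Rem4}
Taking $\tau=0$ above and rescaling, we see the following.
If problem~\eqref{eq:P} has a solution in $\R^N\times(0,T)$, then $T_f\ge cT$ for every $f\in X$ with $f\le\mu$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm2}}
%%%%%%%%%%%%%%%%%%%%%%
We run the induction of Section~4 forward in time, and then prove the corollaries.
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{Thm2}.}
Let $R=1$ and $b:=\tilde b_+$. By Lemma~\ref{Lemma:transfer}, we can fix $R_0$ so that $\cN_\infty(\mu)\le\Lambda_*$.

\step1 We derive uniform bounds.
If $h={\bf 1}_{B(z,\sigma)}$ and $r\ge\sigma$, then $E_K(hg,r)\ge c\,g(B(z,\sigma))^q$ for $g\in X$.
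Hence $\cN_{j+1}(g)\le2\Lambda_*$ implies
$$
g(B(z,\sigma))^\gamma\log(R_0/\sigma)\le C\quad\mbox{for}\quad\sigma\in[\rho_{j+1},R_0).
$$
If $\rho_j\le R_0/e$, it follows that $g$ satisfies the first condition in \eqref{eq:hyp} with some $D=D(N,m,\alpha)$.
Take $j_0$ for this $D$, with \eqref{eq:dj} and $\rho_{j_0}\le R_0/e$, and set $T:=T_{j_0}$.

Let $f\in X$ satisfy $\cN_\infty(f)\le\Lambda_*$, and let $v$ be the bounded solution with initial data $f$. Define $f_j$ by \eqref{eq:fj} for large $i$.
By Proposition~\ref{Proposition:3.1}-(2) with $\lambda=1+d_{j+1}$ and downward induction, each $f_j$ is well defined and
$$
\cN_j(f_j)\le(1+d_j)\Lambda_*\quad\mbox{for}\quad j=i+1,\dots,j_0 .
$$
Thus $v$ exists on $[0,T]$.
If $t$ lies in the time interval that leads from $f_{j+1}$ to $f_j$, where $j<i$, then $t=t'+t''$ with $T_{j+1}\le t'\le2T_{j+1}$ and $0\le t''\le T_j$.
By \eqref{eq:sup} for $j$ and $j+1$, we get $t\|v(t)\|_\infty^{p-1}\le Cj^{-2}$.
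Since $i$ can be arbitrarily large, it follows that
\begin{equation}
\label{eq:unif}
t|\log t|\,\|v(t)\|_\infty^{p-1}\le C,\qquad\int_{B(z,1)}v(t)\,\dee x\le C,\quad 0<t\le T,\ z\in\R^N .
\end{equation}
Using \eqref{eq:vm}, and then testing the equation with a cut-off function, we obtain
\begin{equation}
\label{eq:unif2}
\int_0^t\!\!\int_{B(z,1)}v^m\,\dee x\,\dee s\le Ct^{\beta\theta},\qquad\int_0^T\!\!\int_{B(z,1)}v^p\,\dee x\,\dee s\le C .
\end{equation}

\step2 We pass to the limit. By truncation and mollification, choose $\mu_n\in X$ such that $\mu_n\to\mu$ vaguely and $\cN_\infty(\mu_n)\le\Lambda_*$.
For $l\in{\mathbb N}$, let $u_{n,l}$ solve
$$
\partial_tu=\Delta u^m+\min\{u,l\}^p,\qquad u(0)=\mu_n .
$$
By comparison, $u_{n,l}$ increases with $l$ and satisfies \eqref{eq:unif} and \eqref{eq:unif2}.
Uniformly bounded solutions with uniformly bounded sources are locally equicontinuous (see \cite{DGV,Sa}).
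So along a diagonal subsequence, $u_{n,l}\to u_l$ locally uniformly in $\R^N\times(0,T)$ as $n\to\infty$, for every $l$.

By \eqref{eq:unif}, \eqref{eq:unif2}, and the truncation, the integrals in the weak formulation over a thin layer near $t=0$ are small uniformly in $n$.
Hence $u_l$ solves the truncated equation with initial data $\mu$.
The sequence $\{u_l\}$ is non-decreasing and satisfies \eqref{eq:unif} and \eqref{eq:unif2}.
By the monotone convergence theorem, its limit is the required solution. $\Box$\vspace{5pt}

For the corollaries, we use two consequences of the definition of $E$. First,
\begin{equation}
\label{eq:oneball}
E(\nu,r)\ge(1-\eta)^N\nu(B(z,\eta r))^q,\quad z\in\R^N,\ \eta\in(0,1).
\end{equation}
Second, let $h_0>0$. Applying \eqref{eq:Eball} to $h\mu=(h/h_0)\,h_0\mu$, we obtain the Schur test
\begin{equation}
\label{eq:Schur}
\Lambda_R^+(\mu)\le\left\|h_0(y)^{-\gamma}\int_0^Rb_+\Big(\frac rR\Big)\left(\int_{B(y,2r)}h_0\,\dee\mu\right)^\gamma\frac{\dee r}r\right\|_{L^\infty(\dee\mu(y))}.
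\end{equation}
The same inequality holds for $\Lambda_R(\mu)$ without the factor $b_+$.
\vspace{5pt}

\noindent{\bf Proof of Corollary~\ref{Cor1}.}
Taking $h$ to be a multiple of ${\bf 1}_{B(z,\sigma)}$ and using \eqref{eq:oneball}, we get
\begin{equation}
\label{eq:ballL}
(1-\eta)^N\mu(B(z,\sigma))^\gamma\log(\eta R/\sigma)\le\Lambda_R(\mu).
\end{equation}
We also have $b_-(\eta)\Lambda_{\eta R}(\mu)\le\Lambda^-_R(\mu)$.
So if a solution exists, then Theorem~\ref{Thm1} gives $\Lambda_0(\mu)\le\Lambda_*$, and \eqref{eq:ballL} gives the inequality in assertion~(2).

If $\Lambda_0(\mu)<\Lambda_*$, choose $R_1$ and $\eta$ with $b_+(\eta)\Lambda_{R_1}(\mu)<\Lambda_*$. By \eqref{eq:Eball}, for $R<R_1$,
$$
\Lambda_R^+(\mu)\le b_+(\eta)\Lambda_{R_1}(\mu)+2|\log\eta|\sup_y\mu(B(y,2R))^\gamma .
$$
By \eqref{eq:ballL}, the last term tends to $0$ as $R\to0$. Thus Theorem~\ref{Thm2} applies.
Since $\Lambda_0(\lambda\mu)=\lambda^\gamma\Lambda_0(\mu)$, assertion~(1) follows.

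It remains to prove the optimality in assertion~(2). For all large $i$, set
\begin{equation}
\label{eq:bumps}
M_i:=2^{-i},\qquad\sigma_i:=4\exp(-\Lambda_*M_i^{-\gamma}),
\end{equation}
and let $\mu^\sharp$ be the sum of the uniform distributions of mass $M_i$ on $B(4ie_1,\sigma_i)$.
By the Schur test with $h_0=1$,
$$
\Lambda_1(\mu^\sharp)\le\sup_iM_i^\gamma\left(\frac12+\log\frac2{\sigma_i}\right)\le\Lambda_* .
$$
Hence problem~\eqref{eq:P} is solvable with initial data $\lambda\mu^\sharp$ for every $\lambda<1$.
For this measure, the upper limit in assertion~(2) is at least $\lambda\Lambda_*^{N/2}$. $\Box$\vspace{5pt}

\noindent{\bf Proof of Corollary~\ref{Cor2}.}
Set $L(x):=\log(1/|x|)$ and $d:=1/q\in[1/3,1)$. Then $N(1-d)/2=d$ and $\gamma d=1-d$.

\step1 Let $c>c_*$. For small $\tau>0$, take $h:=L^{Nd/2-\tau}{\bf 1}_{\{L>2\}}$.
Then $\int h^q\,\dee\mu_c\le cN\omega_N/(q\tau)$ and, uniformly in $\tau$,
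$$
\int_{B(0,e^{-s})}h\,\dee\mu_c=(1+o(1))\frac{cN\omega_N}{d+\tau}s^{-d-\tau}\quad\mbox{as}\quad s\to\infty .
$$
We insert this in \eqref{eq:oneball}, integrate in $r$, and let $\tau\to0$ and then $\eta\to0$. For every $R>0$, this gives
$$
\Lambda_R(\mu_c)\ge q^q(cN\omega_N)^\gamma=(c/c_*)^\gamma\Lambda_* .
$$
By Corollary~\ref{Cor1}, there is no solution.

\step2 Let $c\le c_*$. We take $\alpha=1/3$, $\epsilon=1/9$, and
$$
h_0:=H(\max\{L,2\}),\qquad H(s):=s^{\frac{Nd}2}(1-s^{-\epsilon}),\qquad\nu:=h_0\mu_c .
$$
For $s\ge2$, integration in polar coordinates gives
$$
\nu(B(0,e^{-s}))^\gamma\le\Lambda_*d\,s^{d-1}\left(1-\frac d{d+\epsilon}s^{-\epsilon}\right)^\gamma
\le\Lambda_*d\,s^{d-1}\left(1-\frac{\gamma d}{d+\epsilon}s^{-\epsilon}+Cs^{-2\epsilon}\right).
$$
Let $R$ satisfy $s_R:=\log(1/(6R))\ge2$, and let $\Phi(y)$ denote the $r$-integral in \eqref{eq:Schur}.
Assume that $L=L(y)\ge3$.
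The range $r<|y|/4$ contributes at most $C$ to $\Phi(y)$, since the density of $\nu$ in $B(y,|y|/2)$ is at most $C|y|^{-N}$.
For $|y|/4\le r<R$, we have $B(y,2r)\subset B(0,e^{-s})$ with $s:=\log(1/(6r))\in(s_R,L)$, and $b_+(r/R)=1+(1+s-s_R)^{-\alpha}$.
Since $s^{d-1}\le(1+s-s_R)^{d-1}$, we obtain
\begin{align*}
\Phi(y)&\le C+\int_2^L\nu(B(0,e^{-s}))^\gamma\,\dee s+C\int_1^Ls^{d-1-\alpha}\,\dee s\\
&\le\Lambda_*L^d\left(1-\frac{\gamma d^2}{d^2-\epsilon^2}L^{-\epsilon}+CL^{-2\epsilon}\right),
\end{align*}
where $C$ is independent of $R$.
On the other hand, $h_0(y)^\gamma\ge L^d(1-\gamma L^{-\epsilon}-CL^{-2\epsilon})$.
As $d^2/(d^2-\epsilon^2)>1$, we have $\Phi\le\Lambda_*h_0^\gamma$ in a punctured neighborhood of the origin that does not depend on $R$.
Outside this neighborhood, $\Phi\to0$ uniformly as $R\to0$, while $h_0\ge H(2)>0$.
Hence $\Lambda_R^+(\mu_c)\le\Lambda_*$ for small $R$, and Theorem~\ref{Thm2} gives a solution. $\Box$

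%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm3}}
%%%%%%%%%%%%%%%%%%%%%%
In this section $m<1$, and $f\asymp g$ means $cg\le f\le Cg$.
We construct barriers for the mass in balls by correcting the Barenblatt profile.
Since $F(r)\asymp(1+r)^{-N-\iota}$ with $\iota:=\kappa/(1-m)>0$, we have
\begin{equation}
\label{eq:zero}
\left|\int_{B(0,r)}g\,\dee x\right|\le Cr^NF(r)\quad\mbox{if}\quad|g|\le F\ \mbox{ and }\ \int_{\R^N}g\,\dee x=0 .
\end{equation}
Define a radial function $P$ by
$$
P(0)=0,\qquad N\omega_Nr^{N-1}F(r)P'(r)=\int_{B(0,r)}(F^p-AF)\,\dee x .
$$
The last integrand has total integral $0$, and $F^{p-1}$ is decreasing. Hence $0<P'(r)\le Cr$. Set
\begin{equation}
\label{eq:a}
\overline P:=\frac{\int F^{2-m}P\,\dee x}{\int F^{2-m}\,\dee x},\qquad a:=\frac p{mA}\int_{\R^N}F^{p-1}(\overline P-P)F^{2-m}\,\dee x .
\end{equation}
Since $F^{p-1}$ and $-P$ are strictly decreasing, Chebyshev's integral inequality gives $a>0$.

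For small $y\ge0$, define a radially decreasing function $F_y$ by
$$
F_y^{m-1}=F^{m-1}+\frac{1-m}m\big(yP-\varpi(y)\big),\qquad\int_{\R^N}F_y\,\dee x=1 .
$$
Since $1+P\le CF^{m-1}$, the implicit function theorem gives a smooth function $\varpi$ with $\varpi(0)=0$ and $\varpi'(0)=\overline P$.
Moreover, $F_y\asymp F$, $|\partial_yF_y|+|\partial_y^2F_y|\le CF$, and $\partial_yF_y|_{y=0}=m^{-1}F^{2-m}(\overline P-P)$. Thus
\begin{equation}
\label{eq:Fy}
(F_y^m)'=-F_y\left(\frac r\kappa+yP'\right),\qquad A(y):=\int_{\R^N}F_y^p\,\dee x=A\big(1+ay+O(y^2)\big).
\end{equation}
We write $V_{M,\ell}(x):=M\ell^{-N}F_{M^\gamma}(x/\ell)$.

\begin{lemma}
\label{Lemma:barrier}
There exists $M_*>0$ with the following property.
Let $g\in X$ be radially non-increasing with mass $M\in(0,M_*/2]$, let $v$ be the bounded solution with initial data $g$, and let $\ell_0>0$.
\begin{itemize}
\item[{\rm(1)}]
If $V_{M,\ell_0}\prec g$, then there exist $\ell_*\asymp\ell_0\cR(M)$ and $t_*\asymp\ell_*^\kappa$ such that $V_{M_*,\ell_*}\prec v(t_*)$, provided that $t_*<T_g$.
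\item[{\rm(2)}]
If $g\prec V_{M,\ell_0}$, then $T_g^\theta\ge c\,\ell_0\cR(M)$.
\end{itemize}
\end{lemma}
{\bf Proof.}
For $L\in\R$, let $V(t):=V_{G(t),\ell(t)}$, where $y:=G^\gamma$ and
$$
G'=G^p\ell^{-\kappa}A(y),\qquad(\ell^\kappa)'=G^{m-1}(1+Ly^2),\qquad G(0)=M,\quad\ell(0)=\ell_0 .
$$
Then $G'=\int V^p\,\dee x$. With $\xi:=r/\ell$, a direct computation using \eqref{eq:Fy} gives
\begin{align*}
\frac{\ell^\kappa}{G^m}\int_{B(0,r)}(\partial_tV-\Delta V^m-V^p)\,\dee x
&=y\left[N\omega_N\xi^{N-1}F_y(\xi)P'(\xi)-\int_{B(0,\xi)}(F_y^p-A(y)F_y)\,\dee x\right]\\
&\quad+\gamma y^2A(y)\int_{B(0,\xi)}\partial_yF_y\,\dee x-\frac{LN\omega_N}\kappa y^2\xi^NF_y(\xi).
\end{align*}
The bracket vanishes at $y=0$. By \eqref{eq:zero}, the first two terms on the right-hand side are therefore $O(y^2\xi^NF(\xi))$.
We fix $L$ large and positive in case~(1), so that the right-hand side is nonpositive.
In case~(2), we replace $L$ by $-L$, so that it is nonnegative.
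Then we choose $M_*$ so small that $F_y$ is defined and $|L|y^2\le1/2$ for $y\le M_*^\gamma$.

By \eqref{eq:Fy},
$$
\frac{\dee\log\ell}{\dee y}=\frac{1+Ly^2}{\gamma\kappa y^2A(y)}=\Lambda_*\left(\frac1{y^2}-\frac ay\right)+O(1).
$$
Hence $G$ reaches $M_*$ at a finite time $t_*$, and $\ell_*:=\ell(t_*)\asymp\ell_0\cR(M)$.
Since $\dee t\asymp G^{1-m}\,\dee(\ell^\kappa)$, we have $t_*\asymp\ell_*^\kappa$; the lower bound comes from the range $M_*/2\le G\le M_*$.

In case~(1), set $Z(r,t):=\int_{B(0,r)}(V-v)\,\dee x$.
This function is continuous on $[0,\infty]\times[0,t_*]$, and it is nonpositive for $t=0$ and for $r=0$.
Let $\lambda>p\sup V^{p-1}$, and suppose that $e^{-\lambda t}Z$ has a positive maximum at $(r,t)$.
If $r<\infty$, then $V=v$ and $\partial_r(V-v)\le0$ at this point, so that $\partial_r(V^m-v^m)\le0$.
If $r=\infty$, there is no flux term.
Since $V^{p-1}$ is radially decreasing, in both cases we get
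$$
\lambda Z(r,t)\le\partial_tZ(r,t)\le\int_{B(0,r)}(V^p-v^p)\,\dee x\le p\int_{B(0,r)}V^{p-1}(V-v)\,\dee x\le p\|V(t)\|_\infty^{p-1}Z(r,t).
$$
This contradiction proves assertion~(1).

In case~(2), the same argument with $V$ and $v$ interchanged gives $v(t)\prec V(t)$ for $t<\min\{t_*,T_g\}$.
Thus $\|v(t)\|_\infty\le\|V(t)\|_\infty$ there, and $T_g\ge t_*$. $\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{Thm3}.}
We may assume that $z=0$, $\sigma=1$, and $M$ is small. We use the fact that $\cR(M')\asymp\cR(M)$ if $M'=M+O(M^q)$.

\step1 We prove assertion~(1). Let $u$ be a solution in $\R^N\times(0,T)$.
For almost all small $\tau$, the measure $u(\tau)$ is a function whose mass in $B(0,1)$ exceeds $M-M^q$.
After a shift in time and a change of $M$, we may thus assume that $\mu\ge f$, where $f\in X$ has mass $M$ and vanishes outside $B(0,1)$. Set
$$
t_0:=M^{1-m},\qquad\ell:=M^{-\gamma},\qquad t_1:=t_0\ell^\kappa,
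$$
and let $w$ solve \eqref{eq:Q} with $Q:={\bf 1}_{\{t>t_0\}}(S(t)f)^p$.
Applying Lemma~\ref{Lemma:comp} twice, we get $w(t)\le u(t)$ for $t<T$.

Since $S(t)f=M\,S(t/t_0)(f/M)$, Lemma~\ref{Lemma:bump} gives $t\|S(t)f\|_p^p\ge M^q(A-C(t_0/t)^{\theta\beta_1})$ for $t\ge t_0$. Therefore
$$
\|w(t_1)\|_1\ge M+\kappa AM^q\log\ell-CM^q .
$$
By \eqref{eq:sharp}, $Q\le CM^\gamma t^{-1}{\bf 1}_{\{t>t_0\}}w$. So \eqref{eq:sand} applies with $G\le2$ up to the time $t_1$.
By \eqref{eq:sharp}, and by \eqref{eq:HP} on $B(x,|x|/2)$ for $|x|\ge2$,
\begin{equation}
\label{eq:wup}
w(x,t_1)\le CM\ell^{-N}F(x/\ell).
\end{equation}

In any half-space containing $B(0,1)$, both $f$ and $Q$ dominate their mirror images.
Hence so does $w$, and $w(t_1)$ satisfies \eqref{eq:refl} with $\delta=1$.
Set $g(r):=\min_{|x|\le r}w(x,t_1)$, regarded as a radial function.
Then $g\le w(t_1)$, and $w(x,t_1)\le g(|x|-2)$ for $|x|\ge2$. By \eqref{eq:wup},
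$$
\|w(t_1)-g\|_1\le CM\ell^{-N}+C\int_0^\infty g(r)\left[(r+2)^{N-1}-r^{N-1}\right]\dee r\le CM\ell^{-1}=CM^q .
$$
So $M_1:=\|g\|_1$ satisfies $M_1\asymp M$ and $M_1^{-\gamma}\le M^{-\gamma}-\Lambda_*^{-1}\log\ell+C$. This gives
\begin{equation}
\label{eq:RR}
\ell\,\cR(M_1)\le C\cR(M).
\end{equation}

We claim that $V_{M_1,\ell_0}\prec g$ for $\ell_0=C_2\ell$ and a large constant $C_2$. The two functions have the same mass.
Outside $B(0,r)$, the mass of $g$ is at most $CM_1(\ell/r)^\iota$, and that of $V_{M_1,\ell_0}$ is at least $cM_1\min\{1,(\ell_0/r)^\iota\}$.
This gives the required inequality for $r\ge C_1\ell$ if $C_1$ and $C_2$ are large.
For $r\le C_1\ell$, the monotonicity of $g$ gives $g(B(0,r))\ge\frac12M_1(r/(C_1\ell))^N$.
This is at least $V_{M_1,\ell_0}(B(0,r))$ if $C_2/C_1$ is large, and the claim follows.

Let $t_*$ and $\ell_*$ be given by Lemma~\ref{Lemma:barrier}-(1). By \eqref{eq:RR}, $\ell_*\le C\cR(M)$ and $t_1+t_*\le C\cR(M)^\kappa$.
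We may therefore assume that $T$ exceeds a large multiple of $t_1+t_*$.
Since $g\le u(t_1)$, Remark~\ref{Rem4} gives $T_g>t_*$.
By Lemmas~\ref{Lemma:comp} and \ref{Lemma:barrier}, the measure $u(t_1+t_*)$ has mass at least $cM_*$ in $B(0,\ell_*)$.
Applying \eqref{eq:IM} to $u(\cdot+t_1+t_*)$, we conclude that $T^\theta\le C\ell_*\le C\cR(M)$.

\step2 We prove assertion~(2). Let $u$ be the bounded solution with initial data $\mu$, and let $t_0:=M^{1-m}$.
Since $t_0M^{p-1}=M^\gamma$ is small, $u\le CM$ on $[0,t_0]$.
So $g:=u(t_0)$ is radially non-increasing and has mass $M_1=M+O(M^q)$.
Since $g\ge S(t_0)\mu$ and $S(t_0)\mu\prec\cB_M(t_0)=MF$, we have
$$
g(B(0,r))\le CM_1r^N,\qquad\int_{|x|>r}g\,\dee x\ge cM_1(1+r)^{-\iota}.
$$
On the other hand,
$$
V_{M_1,\ell_0}(B(0,r))\ge cM_1\min\{1,(r/\ell_0)^N\},\qquad\int_{|x|>r}V_{M_1,\ell_0}\,\dee x\le CM_1(\ell_0/r)^\iota .
$$
We use the left-hand estimates for $r$ below a small constant and the right-hand estimates otherwise.
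This shows that $g\prec V_{M_1,\ell_0}$ for a small constant $\ell_0$.
Assertion~(2) now follows from Lemma~\ref{Lemma:barrier}-(2).

\step3 Let $\mu^\sharp\in L^1(\R^N)$ be defined by \eqref{eq:bumps}, so that $\Lambda_1(\mu^\sharp)\le\Lambda_*$.
If problem~\eqref{eq:P} with $\mu=\mu^\sharp$ had a solution in $\R^N\times(0,T)$, then assertion~(1) would give
$$
T^\theta\le C\sigma_i\cR(M_i)=4CM_i^{\gamma a\Lambda_*}\to0\quad\mbox{as}\quad i\to\infty,
$$
because $a>0$. So there is no local-in-time solution, and the proof is complete. $\Box$

\begin{thebibliography}{99}

\bibitem{ADi}
D. Andreucci and E. DiBenedetto,
On the Cauchy problem and initial traces for a class of evolution equations with strongly nonlinear sources,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 18} (1991), 363--441.

\bibitem{BP}
P. Baras and M. Pierre,
Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones,
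Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2} (1985), 185--212.

\bibitem{BCP}
P. B\'enilan, M. G. Crandall, and M. Pierre,
Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values,
Indiana Univ. Math. J. {\bf 33} (1984), 51--87.

\bibitem{Br}
H. Brezis,
Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations,
in {\it Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 101--156.

\bibitem{DGV}
E. DiBenedetto, U. Gianazza, and V. Vespri,
{\it Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, 2012.

\bibitem{DP}
G. Y. Diebou and N. C. Phuc,
Optimal global well-posedness for semilinear heat equations, arXiv:2610.27365.

\bibitem{Ga}
V. A. Galaktionov,
Blow-up for quasilinear heat equations with critical Fujita's exponents,
Proc. Roy. Soc. Edinburgh Sect. A {\bf 124} (1994), 517--525.

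\bibitem{GV}
V. A. Galaktionov and J. L. V\'azquez,
Asymptotic behaviour of nonlinear parabolic equations with critical exponents. A dynamical systems approach,
J. Funct. Anal. {\bf 100} (1991), 435--462.

\bibitem{HW}
L. I. Hedberg and T. H. Wolff,
Thin sets in nonlinear potential theory,
Ann. Inst. Fourier (Grenoble) {\bf 33} (1983), 161--187.

\bibitem{HP}
M. A. Herrero and M. Pierre,
The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$,
Trans. Amer. Math. Soc. {\bf 291} (1985), 145--158.

\bibitem{Hi}
K. Hisa,
A sharp threshold for the local-in-time solvability of the fractional semilinear heat equation at the Fujita critical exponent, arXiv:2612.34080.

\bibitem{HI}
K. Hisa and K. Ishige,
Existence of solutions for a fractional semilinear parabolic equation with singular initial data,
Nonlinear Anal. {\bf 175} (2018), 108--132.

\bibitem{IM}
K. Ishige and N. Miyake,
Initial traces and solvability of the fast diffusion equation with power-type nonlinearity, arXiv preprint, September 2025.

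\bibitem{IMS}
K. Ishige, N. Miyake, and R. Sato,
Initial traces and solvability of porous medium equation with power nonlinearity, arXiv:2507.11826.

\bibitem{KV}
N. J. Kalton and I. E. Verbitsky,
Nonlinear equations and weighted norm inequalities,
Trans. Amer. Math. Soc. {\bf 351} (1999), 3441--3497.

\bibitem{KS}
D. Kinderlehrer and G. Stampacchia,
{\it An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{Ng}
Q.-H. Nguyen,
Potential estimates and quasilinear parabolic equations with measure data, arXiv:1405.2587.

\bibitem{Sa}
P. E. Sacks,
Continuity of solutions of a singular parabolic equation,
Nonlinear Anal. {\bf 7} (1983), 387--409.

\bibitem{To}
B. T. Torebek,
Instantaneous complete blow-up for the doubly critical semilinear heat equation, arXiv:2611.36014.

\bibitem{V1}
J. L. V\'azquez,
Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations,
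Adv. Nonlinear Stud. {\bf 5} (2005), 87--131.

\bibitem{V2}
J. L. V\'azquez,
{\it Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.

\bibitem{V3}
J. L. V\'azquez,
{\it The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
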